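# The q-de Finetti theorem for arbitrary commutation relations, and harmonic functions on two-step nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the random sequences over a finite alphabet for which exchanging adjacent letters $a,b$ multiplies probability by a prescribed factor $q(a,b)$. The factors are arbitrary and the extreme laws are explicit. We also treat real alphabets with uniformly biased variable factors. As an application, we extend Benoist's theorem on positive harmonic functions from $H_3(\mathbb Z)$ to all finitely generated two-step nilpotent groups whose commutator subgroup has rank at most one. Finally, we show that this theorem fails on the free two-step nilpotent group with five generators.

## 1. Introduction and results

Let $A$ be a finite set or a Borel subset of $\mathbb R$. Let $Q=(q(a,b))$ be a positive Borel function on $A^2$ with $q(a,b)q(b,a)=1$. Write $\xi_1,\xi_2,\dots$ for the coordinates on $A^{\mathbb N}$, and $[w]$ for the set of sequences beginning with the word $w$.

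A finite measure $P$ on $A^{\mathbb N}$ is **$Q$-exchangeable** if, for each $i$, its image under the transposition of coordinates $i,i+1$ has density $q(\xi_{i+1},\xi_i)$ with respect to $P$. For countable $A$ this means that, for all letters $a,b$ and words $u,v$,
$$P[uabv]=q(a,b)\,P[ubav]. \tag{1}$$

### Previous results

The case $Q\equiv1$ is de Finetti's theorem. Gnedin and Olshanski [GO1], following an outline by Kerov [K], treated $A=\{0,1\}$ with $q(0,1)=q<1$. They showed that the extreme laws are indexed by $\{1,q,q^2,\dots\}\cup\{0\}$.

In [GO2] they treated all real alphabets with a single parameter: $q(b,a)=q<1$ whenever $a<b$. The extreme laws are then the Mallows shuffles of weakly increasing sequences. The two-sided version [GO3] and Dordzhiev's finite version [D] also concern a single parameter.

Relation (1) is closely connected with harmonic functions on two-step nilpotent groups. Margulis [M] proved that the extremal positive harmonic functions on a finitely generated nilpotent group are characters, provided the support of the step measure generates the group as a semigroup. Benoist [B1, B2] studied arbitrary finitely supported measures on $H_3(\mathbb Z)$. He proved that every extremal function is proportional to a character or to a translate of a function induced from a character. He also gave an example of higher nilpotency class where this fails.

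To my knowledge, these are the strongest earlier results on the questions considered here.

### Finite alphabets, arbitrary $Q$

Let $A$ be finite. For $k\in\mathbb Z_{\ge0}^A$ put $q_a^k=\prod_b q(a,b)^{k_b}$. Let $p$ be a probability vector on $A$ with support $S$, and let $m\in\mathbb Z_{\ge0}^A$ vanish on $S$. Call $(p,m)$ **admissible** if

* (i) $q(a,b)=1$ for all $a,b\in S$;
* (ii) $\rho(k):=\sum_{a\in S}p_a\,q_a^k<1$ for every nonzero $k\le m$, where the order is coordinatewise.

For such a pair define $Z(0)=1$ and, for $0\ne k\le m$,
$$Z(k)=\frac1{1-\rho(k)}\sum_{b:\,k_b>0}\sqrt{q_b^k}\;Z(k-e_b),$$
where $e_b$ is a unit vector. Let $P_{p,m}$ be the law of the output of the following Markov chain. It starts in state $m$. From state $k$ it

* emits $a\in S$ and stays at $k$, with probability $p_a\,q_a^k$;
* emits a letter $b$ with $k_b>0$ and moves to $k-e_b$, with probability $\sqrt{q_b^k}\,Z(k-e_b)/Z(k)$.

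**Theorem 1.** *For every finite $A$ and every $Q$, the extreme $Q$-exchangeable probability measures are exactly the $P_{p,m}$ with $(p,m)$ admissible. Every $Q$-exchangeable probability measure is a unique mixture of these. In particular, almost surely, any two letters $a,b$ that both occur infinitely often satisfy $q(a,b)=1$.*

**Examples.**

1. If $Q\equiv1$, then (ii) forces $m=0$. This is de Finetti's theorem.
2. Let $A=\{0,1\}$ and $q(0,1)=q<1$. The admissible pairs are $(\delta_0,\varkappa e_1)$ for $\varkappa\ge0$, and $(\delta_1,0)$. This is the theorem of [GO1].
3. Suppose $q(a,b)\ne1$ for all $a\neq b$. Then $p=\delta_a$, and $m$ is any vector supported on $\{b:q(a,b)<1\}$. This includes cyclic preferences, which are compatible with no ordering of $A$.
4. Let $A=\{0,1,2\}$, $q(0,1)=1$, $q(0,2)=q<1$ and $q(1,2)=1/q$. A pair with $S=\{0,1\}$ and $m_2\ge1$ is admissible exactly when $p_0>1/(1+q^{m_2})$. So the continuous and discrete parameters constrain each other.

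### Real alphabets, variable bias

For $A\subseteq\mathbb R$ and $v_1\le\dots\le v_n$, let $M_{v,n}$ be the law on the distinct rearrangements $w$ of $v_1\cdots v_n$ with probabilities proportional to
$$\prod_{i<j,\ w_i>w_j}q(w_i,w_j).$$

**Theorem 2.** *Suppose $q(b,a)\le r<1$ whenever $a<b$. For every weakly increasing $v\in A^{\mathbb N}$, the finite-dimensional marginals of $M_{v,n}$ converge as $n\to\infty$ to those of a $Q$-exchangeable law $P_v$. The $P_v$ are exactly the extreme $Q$-exchangeable probability measures. Every $Q$-exchangeable probability measure is a unique mixture of them.*

Constant $q$ gives the classification in [GO2].

### Two-step nilpotent groups

Let $G$ be a group generated by a finite set $A$, with central commutator subgroup $G'$. Let $\mu:A\to(0,\infty)$, and put
$$Th(g)=\sum_{a\in A}\mu(a)h(ga).$$
A function $h:G\to[0,\infty)$ is *harmonic* if $Th=h$. It is *extremal* if it is nonzero and every harmonic $f\le h$ is a multiple of $h$.

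Let $S\subseteq A$ and $H=\langle S\rangle$. Let $\chi:H\to(0,\infty)$ be a homomorphism with $\sum_{s\in S}\mu(s)\chi(s)=1$, and let $\chi1_H$ be its extension by zero. The sequence $T^n(\chi1_H)$ is increasing. Following Benoist, call a harmonic function **induced** if it is a positive multiple of a left translate of such a limit $\lim_nT^n(\chi1_H)$. The choice $S=A$ gives the harmonic characters.

**Theorem 3.** *If $G'$ has torsion-free rank at most one, or if $|A|\le3$, then every extremal harmonic function is induced.*

This covers every finitely supported measure on every Heisenberg group $H_{2d+1}(\mathbb Z)$, after passing to the subgroup generated by the support. Some hypothesis is necessary:

**Theorem 4.** *Let $G$ be the free two-step nilpotent group on a five-element set $A$, and let $\mu\equiv1$. Then there is an extremal harmonic function that is not induced.*

I do not settle the case $|A|=4$, or the least rank of $G'$ for which a counterexample exists.

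## 2. Proof of Theorem 1

Let $\mathcal E_n$ be the $\sigma$-field of events invariant under permutations of the first $n$ coordinates, and let $\mathcal E=\bigcap_n\mathcal E_n$. Restriction to an event of $\mathcal E$ preserves $Q$-exchangeability. Hence every extreme law is trivial on $\mathcal E$.

Let $\bar u\in\mathbb Z_{\ge0}^A$ be the *content* of a word $u$, that is, its vector of letter counts. By (1),
$$P[au]=q_a^{\bar u}\,P[ua]. \tag{2}$$
Also by (1), if $P[w]>0$ and $\bar u\le\bar w$, then $P[u]>0$.

The key step is the following factorization. It takes the place of the asymptotics of $q$-multinomial coefficients used in the one-parameter case.

**Lemma 5.** *Let $P$ be a $Q$-exchangeable probability measure that is trivial on $\mathcal E$. If $a$ occurs infinitely often almost surely, then $P[aw]=P[a]\,P[w]$ for every word $w$.*

*Proof.* Define measures by $P'[w]=P[aw]$ and $P''[w]=P[aaw]$. Both are $Q$-exchangeable and have mass at most one. The letter $a$ occurs infinitely often $P'$-almost everywhere. Put
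$$\theta_n=\prod_{i\le n}q(\xi_i,a),\qquad J_n=1\{\xi_{n+1}=a\}.$$
By (2), every function $F\ge0$ of $\xi_1,\dots,\xi_n$ satisfies
$$\int FJ_n\,dP=\int F\theta_n\,dP',\qquad \int FJ_n\,dP'=\int F\theta_n\,dP''. \tag{3}$$

Take $F_n=1\{\theta_0+\dots+\theta_n\le R\}$. The second identity gives $\int\sum_nF_nJ_n\,dP'\le R$. Since $\sum_n J_n=\infty$ almost everywhere, the event $\{\sum_n\theta_n\le R\}$ is $P'$-null. As $R$ is arbitrary, $\sum_n\theta_n=\infty$ holds $P'$-almost everywhere.

Fix $N\ge|w|$. For $n\ge N$ define $\gamma_n\in[0,1]$ by
$$\gamma_n\theta_n=\min\Big(1,\sum_{j=N}^n\theta_j\Big)-\min\Big(1,\sum_{j=N}^{n-1}\theta_j\Big).$$
Then $\gamma_n$ depends only on $\xi_1,\dots,\xi_n$. Moreover $\sum_{n\ge N}\gamma_n\theta_n\le1$, with equality $P'$-almost everywhere.

The variable $Y_N=\sum_{n\ge N}\gamma_nJ_n$ is $\mathcal E_N$-measurable. By (3),
$$\int_{[w]}Y_N\,dP=P[aw],\qquad \int Y_N\,dP=P[a].$$
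For $j<n$, the product $\gamma_jJ_j\gamma_n$ depends only on $\xi_1,\dots,\xi_n$. Using both identities in (3),
$$\int Y_N^2\,dP\le1+2\int\sum_{N\le j<n}\gamma_jJ_j\gamma_n\theta_n\,dP'\le1+2\int Y_N\,dP'\le3.$$
By the Cauchy–Schwarz inequality,
$$\big|P[aw]-P[a]P[w]\big|\le\sqrt3\,\big\|P([w]\mid\mathcal E_N)-P[w]\big\|_{L^2(P)}.$$
The right side tends to zero as $N\to\infty$, by reverse martingale convergence. ∎

**The laws $P_{p,m}$ are $Q$-exchangeable.** Whether a word can be emitted, and the state reached after it, depend only on its content. So it suffices to compare the probabilities of emitting $ab$ and $ba$ from a state $k$ at which both are possible. Their ratio is:

* $1=q(a,b)$, if $a,b\in S$;
* $q_a^k/q_a^{k-e_b}=q(a,b)$, if $a\in S$ and $b\notin S$;
* $\big(q_a^kq_b^{k-e_a}/(q_b^kq_a^{k-e_b})\big)^{1/2}=q(a,b)$, if $a,b\notin S$.

**Every extreme law $P$ has this form.** The total number of occurrences of each letter is $\mathcal E$-measurable, hence almost surely constant. Let $S\neq\emptyset$ be the set of letters for which it is infinite. Let $m_b$ be its value for $b\notin S$, and put $m=0$ on $S$.

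For $a,b\in S$, Lemma 5 gives $P[ab]=P[a]P[b]=P[ba]>0$. This proves (i).

Put $p_a=P[a]/q_a^m$ for $a\in S$. Suppose the letters of $w$ outside $S$ have content $m-k$. Then (2), (i) and Lemma 5 give
$$P[wa]=p_a\,q_a^k\,P[w]\qquad(a\in S). \tag{4}$$
Choose $u$ with $\bar u=m$. Then $P[u]>0$ and only letters of $S$ can follow $u$, so $\sum_{a\in S} p_a=1$. If $\bar w=m-k$ and $k_b>0$, then $P[wb]>0$, so (4) gives $\rho(k)<1$. Hence $(p,m)$ is admissible.

Put $C=P[u]/P_{p,m}[u]$. By (4), $P[uv]=C\,P_{p,m}[uv]$ for every word $v$ over $S$. By (1), the same equality holds for every rearrangement of $uv$. Under both laws, the probability that $\xi_1\cdots\xi_n$ is such a rearrangement tends to one. Thus $P=C\,P_{p,m}$, and $C=1$.

**Mixtures.** The $Q$-exchangeable probability measures form a compact convex metrizable set. By Choquet's theorem, each is a mixture of extreme ones, hence of laws $P_{p,m}$.

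By (ii), the chain defining $P_{p,m}$ reaches state $0$ almost surely. From then on it emits independent letters with law $p$. Therefore $(p,m)$ can be recovered from the sequence: $p$ is its vector of frequencies, and $m$ counts the letters that occur finitely often. This gives uniqueness of the mixture and extremality of every $P_{p,m}$. ∎

## 3. Proof of Theorem 2

The comparison with the exclusion process in Lemma 6, and the use of cut positions, come from the study of biased permutations [BBHM, GLV]. We combine them with a reverse martingale argument.

Label the letters of $v_1\cdots v_n$ by $1,\dots,n$. In every rearrangement, keep equal letters in the order of their labels. Let $D_k$ count the pairs in which a label $>k$ precedes a label $\le k$. Put
$$\kappa=\prod_{i\ge1}(1-r^i)>0,\qquad \delta(t)=\sum_{\lambda:\,|\lambda|\ge t}r^{|\lambda|},$$
where $\lambda$ runs over integer partitions. Then $\delta(t)\to0$ as $t\to\infty$.

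**Lemma 6.** *For $k\le n$, we have $M_{v,n}(D_k=0)\ge\kappa$ and $M_{v,n}(D_k\ge t)\le\delta(t)$.*

*Proof.* Consider the Markov chain that picks adjacent positions $i,i+1$ uniformly, together with an independent uniform $U\in[0,1]$. If the two letters there are $a<b$, it arranges them as $ba$ when $U\le q(b,a)/(1+q(b,a))$, and as $ab$ otherwise. Equal letters are left alone. This chain converges to $M_{v,n}$.

Using the same $i$ and $U$, run the analogous chain on rearrangements of $0^k1^{n-k}$ with constant parameter $r$. Start both chains from sorted words. Let $\eta(i)$ count the labels $\le k$ among the first $i$ positions of the first chain. Let $\eta'(i)$ count the zeros among the first $i$ positions of the second.

An update at $i$ changes only $\eta(i)$, setting it to one of the two values
$$\max(\eta(i-1),\eta(i+1)-1)\le\min(\eta(i-1)+1,\eta(i+1)).$$
Both values are monotone in $\eta$, and the same description applies to $\eta'$. If $U\le r/(1+r)$, then $\eta'$ takes its lower value. Otherwise $\eta$ takes its upper value. So $\eta\ge\eta'$ is preserved.

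Since $D_k=\sum_i(\min(i,k)-\eta(i))$, it is stochastically dominated by the stationary number of inversions of the second chain. That number is $|\lambda|$, where $\lambda$ is a partition in a $k\times(n-k)$ box chosen with weight $r^{|\lambda|}$. The normalizing constant lies in $[1,1/\kappa]$, which gives both bounds. ∎

Let $P$ be a $Q$-exchangeable probability measure. By definition, the conditional law of $\xi_1\cdots\xi_n$ given $\mathcal E_n$ is $M_{v,n}$, where $v$ is the sorted prefix.

Let $V_k$ be the decreasing limit, as $n\to\infty$, of the $k$th smallest of $\xi_1,\dots,\xi_n$. The sequence $V=(V_k)$ is $\mathcal E$-measurable. Consider the event
$$C_k=\Big\{\max_{i\le k}\xi_i\le\inf_{i>k}\xi_i\Big\}\in\mathcal E_k.$$
By Lemma 6, its truncation to the first $n$ coordinates has conditional probability at least $\kappa$ given $\mathcal E_n$. Letting $n\to\infty$ gives $P(C_k\mid\mathcal E)\ge\kappa$. On $C_k$, the sorted prefix of length $k$ is $V_1\cdots V_k$. Since $\{V_k\notin A\}$ belongs to $\mathcal E$ and is disjoint from $C_k$, we have $V\in A^{\mathbb N}$ almost surely.

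Let $f$ be a bounded Borel function of finitely many coordinates. For large $k$,
$$\kappa\,\mathbb E\big|M_{V,k}(f)-\mathbb E[f\mid\mathcal E]\big|
\le\mathbb E\Big[1_{C_k}\big|\mathbb E[f\mid\mathcal E_k]-\mathbb E[f\mid\mathcal E]\big|\Big]\longrightarrow0. \tag{5}$$

Now fix a weakly increasing $v$. If a label $>k$ occurs among the first $j\le k$ positions, then $D_k>k-j$. By Lemma 6, the marginals of $M_{v,n}$ are therefore tight on the discrete alphabet $\{v_1,v_2,\dots\}$. Let $P$ be a subsequential limit. It satisfies (1).

If a label $\le k$ occurs after position $k+t$, then $D_k>t$. So under $P$, the $k$th smallest of the first $k+t$ letters equals $v_k$ with probability at least $1-\delta(t)$. Hence $V=v$ almost surely. By (5), the whole sequence $M_{v,n}(f)$ converges to $P(f)$. This defines $P_v$, and shows that it depends measurably on $v$.

For a general $P$, (5) now gives $\mathbb E[f\mid\mathcal E]=P_V(f)$. Thus $P$ is the mixture of the $P_v$ with respect to the law of $V$. Uniqueness and extremality follow because $P_v(V=v)=1$. ∎

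## 4. Proof of Theorem 3

We use the convention $ab=ba[a,b]$. A word over $A$ also denotes its product in $G$, and $\mu(w)$ is the product of the weights of its letters. A harmonic function $h$ defines *path measures* on $A^{\mathbb N}$ by
$$P_g[w]=\mu(w)h(gw).$$
The total mass of $P_g$ is $h(g)$.

Let $h$ be extremal. We use the following **zero–one law**. Suppose that events $(B_g)_{g\in G}$ satisfy $a\xi\in B_g\iff\xi\in B_{ga}$ for all $a\in A$. A single shift-invariant event is an example. Then $g\mapsto P_g(B_g)$ is harmonic and at most $h$, so it equals $\alpha h$ for a constant $\alpha$. The conditional probability of $B_g$ given any prefix is then $\alpha$. By martingale convergence, $\alpha\in\{0,1\}$.

### Reduction to the case where all letters recur

By the zero–one law, the set $S$ of letters occurring infinitely often is deterministic. Put $H=\langle S\rangle$. The coset $g\xi_1\cdots\xi_nH$ is eventually constant. By the zero–one law again, its final value is a deterministic coset, independent of $g$. After a left translation of $h$, assume this coset is $H$.

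Let $T_S$ be the operator associated with $\mu|_S$, and put $h^S(g)=P_g(S^{\mathbb N})$. Then $h^S$ vanishes off $H$, and
$$T_Sh^S=h^S,\qquad T_S^nh\downarrow h^S,\qquad T^nh^S\uparrow h.$$

The function $h^S$ is extremal for $T_S$ on $H$. Indeed, let $f\le h^S$ be $T_S$-harmonic, extended by zero. Then $T^nf$ increases to a harmonic function $\alpha h$, and $T^n(h^S-f)$ increases to $(1-\alpha)h$. So $f\le\alpha h$ and $h^S-f\le(1-\alpha)h$. Applying $T_S^n$ to both inequalities and passing to the limit gives $f=\alpha h^S$.

The path measures of $h^S$ are the restrictions of the $P_g$ to $S^{\mathbb N}$. The hypotheses of Theorem 3 pass to $(H,S)$. It therefore suffices to prove:

> If every letter of $A$ occurs infinitely often almost everywhere, then $h$ is a multiple of a character.

Assume from now on that every letter recurs.

### Central translations

For $z\in G'$, the function $h_z(g)=h(gz)$ is again extremal harmonic. Let $K$ be the subgroup of those $z\in G'$ for which $h_z=\psi(z)h$ with a constant $\psi(z)>0$. Let $K_0$ be the kernel of the homomorphism $\psi$.

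Suppose $a,b\in A$ and $[a,b]\notin K_0$. A *contact* between $a$ and $b$ is a block of consecutive letters $avb$ or $bva$ in which every letter of $v$ commutes with both $a$ and $b$ modulo $K_0$. The word $v$ may be empty, and it contains neither $a$ nor $b$. In particular, at most one such contact begins, and at most one ends, at any given position.

The exchange in the next proof is related to the corner flips in [B1].

**Lemma 7.** *If infinitely many contacts between $a$ and $b$ occur on a set of positive measure, then $[a,b]\in K$.*

*Proof.* Put $z=[a,b]$. By the zero–one law, a contact occurs $P_g$-almost everywhere, for every $g$. Let $W_+$ be the set of words whose only contact is a suffix $avb$. Define $W_-$ in the same way with $bva$. Put $f_\pm(g)=\sum_{w\in W_\pm}P_g[w]$, so that $h=f_++f_-$.

For $w=uavb\in W_+$ put $w^*=ubva$. Then $w\in w^*zK_0$, so $P_g[w]=P_{gz}[w^*]$. The map $w\mapsto w^*$ is injective. Since $u$ has no contact, the final contact of $w^*$ is its first or second contact. Thus an infinite word has at most two prefixes of the form $w^*$. This gives $f_+\le2h_z$, and similarly $f_-\le2h_{z^{-1}}$.

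The averages $N^{-1}\sum_{n<N}T^nf_\pm$ are bounded by $h$. Along a subsequence they converge pointwise to harmonic functions $h_\pm$, with
$$h_++h_-=h,\qquad h_\pm\le2h_{z^{\pm1}}.$$
One of $h_\pm$ is nonzero. By extremality, it is a positive multiple of both $h$ and the corresponding $h_{z^{\pm1}}$. ∎

Lemma 7 has two consequences.

**(A)** *If the block $ab$ occurs infinitely often on a set of positive measure, then $[a,b]\in K$.* Indeed, either $[a,b]\in K_0$, or these occurrences are contacts.

**(B)** *If $K_0\ne G'$, then $K\ne K_0$.* Indeed, some two letters fail to commute modulo $K_0$, and both recur. Beyond any given position, choose two positions at minimal distance whose letters do not commute modulo $K_0$. They bound a contact. Since $A$ is finite, Lemma 7 applies to some pair.

**Lemma 8.** *If $K$ has finite index in $G'$, then $K=K_0$.*

*Proof.* Extend $\psi$ to a homomorphism $G'\to(0,\infty)$, and put
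$$\tilde h=\sum_{y\in G'/K}\psi(y)^{-1}h_y.$$
This function is harmonic and satisfies $\tilde h(gz)=\psi(z)\tilde h(g)$ for all $z\in G'$. Its path measures are therefore $Q$-exchangeable with $q(a,b)=\psi([a,b])$. They are finite combinations of path measures of $h$, so every letter recurs. Theorem 1 gives $\psi([a,b])=1$ for all $a,b\in A$. These commutators generate $G'$. ∎

We now show that $K_0=G'$ under either hypothesis of Theorem 3.

**The case where $G'$ has rank at most one.** Suppose $K_0\ne G'$. By (B), there is $z\in K$ with $\psi(z)\ne1$. This element has infinite order. Since $G'$ is finitely generated and has rank at most one, $K$ has finite index. This contradicts Lemma 8. This case includes $|A|\le2$.

**The case $|A|=3$.** Join two letters if they are adjacent infinitely often. This graph is deterministic, and it is connected because all letters recur. By (A), we may name the letters $a,b,c$ so that $[a,b],[c,b]\in K$. By Lemma 8, it suffices to show that $[a,c]\in K$. We may assume $[a,c]\notin K_0$.

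Blocks of each of the forms $ab^nc$ and $cb^na$, with $n\ge0$ varying, occur infinitely often. If $[a,b]$ and $[c,b]$ both lie in $K_0$, these blocks are contacts, and Lemma 7 applies. Otherwise, by symmetry, assume $r=\psi([a,b])\ne1$.

Suppose $r<1$. Stop the sequence at its first block of the form $ab^nc$, obtaining a word $uab^nc$. We have
$$P_g[uab^nc]=r^nP_g[ub^nac].$$
For fixed $n$, the cylinders on the right are disjoint, because the displayed $ac$ is the first occurrence of $ac$. Summing over $u$ and $n$ gives
$$P_g(ac\text{ occurs})\ge(1-r)h(g)\qquad\text{for all }g.$$
Applying $T^N$ gives the same bound for an occurrence after time $N$. Thus $ac$ occurs infinitely often on a set of positive measure, and (A) applies.

If $r>1$, use instead $P_g[ucb^na]=r^{-n}P_g[ucab^n]\le r^{-n}P_g[uca]$. The same argument then applies to $ca$.

**Conclusion.** In both cases $h$ is invariant under $G'$. Hence $g\mapsto h(ga)$ is harmonic for every $a\in A$. It is nonzero and at most $h/\mu(a)$, so it is a positive multiple of $h$. Since $A$ generates $G$, the function $h$ is a multiple of a character. ∎

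## 5. Proof of Theorem 4

We construct a harmonic function whose paths have no letter frequencies, and then show that the paths of induced functions always have frequencies. The construction perturbs a word with rapidly growing runs. Lejeune, Rigo and Rosenfeld [LRR] used such words to obtain elements of the free two-step nilpotent monoid that have only one representing word.

### The construction

Identify $A$ with $\mathbb Z/5$. The group $G'$ is free abelian on the ten elements $[s+1,s]$ and $[s+2,s]$, $s\in A$. Fix $q\in(0,1)$. Let $\psi$ be the character of the subgroup $\langle[s+1,s]:s\in A\rangle$ with $\psi([s+1,s])=q$. Extend it by zero to $G$.

Put $n_1=2$, $N_j=n_1+\dots+n_j$ and $n_{j+1}=N_j^5$. Let $R_j$ be the run consisting of $n_j$ copies of the letter $j\bmod5$. Put $\omega_J=R_1\cdots R_J$, and define
$$h_J(g)=\sum_{w}\psi(\omega_J^{-1}gw),$$
where $w$ ranges over all finite words over $A$. Only words of one content contribute, so the sum is finite. Separating the empty word gives
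$$h_J(g)=\psi(\omega_J^{-1}g)+Th_J(g). \tag{6}$$
We shall prove that $h_J(g)/h_J(e)$ is bounded in $J$ for every $g$.

Fix a word $u$ and put $R_0=u$. Call the individual letter occurrences of $u\omega_J$ *tokens*. In a rearrangement $w$ of $u\omega_J$, tokens with the same letter keep their order.

Let $I(s,t)$ count the pairs consisting of an $s$-token and an originally later $t$-token whose order is reversed in $w$. Call $w$ *balanced* if $I(s,t)=I(t,s)$ whenever $t-s=\pm2$. Define its *energy* by
$$E(w)=\sum_s\big(I(s,s+1)-I(s+1,s)\big).$$
In $G$ we have $w=u\omega_J\prod_{s\ne t}[t,s]^{I(s,t)}$. Therefore
$$h_J(u^{-1})=\sum_{w\text{ balanced}}q^{E(w)}.$$

The *level* of $w$ is the largest $m\ge2$ for which a token of $R_m$ precedes a token of $R_0\cdots R_{m-2}$. If there is no such $m$, the level is $1$. Let $\varepsilon_m(u)$ be the sum of $q^{E(w)}$ over the balanced rearrangements of $u\omega_m$ that have level $m$.

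**Lemma 9.** *The balanced rearrangements of $u\omega_J$ of level $m$ have total weight at most $\varepsilon_m(u)\,h_J(e)$.*

*Proof.* Let $w$ be one of them. Let $w'$ and $w''$ be its restrictions to the tokens of $R_0\cdots R_m$ and of $R_m\cdots R_J$, respectively. There is no inversion between a run of index less than $m$ and a run of index greater than $m$. Hence $(w',w'')$ determines $w$, and $E(w)=E(w')+E(w'')$.

All inversions in $w''$ are between consecutive runs. So $w'$ is balanced, and it has level $m$. For the same reason, $\omega_{m-1}w''$ is a balanced rearrangement of $\omega_J$ with energy $E(w'')$. Summing over $w'$ and $w''$ proves the bound. ∎

**Lemma 10.** *For every word $u$, we have $\sum_m\varepsilon_m(u)<\infty$.*

*Proof.* Put $X=R_{m-1}$, $Y=R_m$ and $n=n_{m-1}$. Call the tokens of $R_0\cdots R_{m-2}$ *old*, and let $L$ be their number. For all large $m$,
$$L\ge2,\qquad n\ge L^4,\qquad n_{m-3}>(|u|+N_{m-5})^2. \tag{7}$$
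Rotate the alphabet so that the last runs have the following letters.

| run | $R_{m-5}$ | $R_{m-4}$ | $R_{m-3}$ | $R_{m-2}$ | $X$ | $Y$ |
|---|---|---|---|---|---|---|
| letter | $1$ | $2$ | $-2$ | $-1$ | $0$ | $1$ |

Let $w$ be a balanced rearrangement of $u\omega_m$ of level $m$. All tokens with letters $-1$ or $\pm2$ are old. Balance therefore gives
$$I(\pm2,0)=I(0,\pm2)\le L^2,\qquad I(-1,1)=I(1,-1)\le L^2. \tag{8}$$

*Step 1: every old token whose letter is not $-1$ is preceded in $w$ by at most $L^2$ tokens of $X$.*

For the letter $0$ this holds because equal letters keep their order. For $\pm2$ it follows from (8).

Suppose it fails for an old $1$-token $\tau$. By (8), $\tau$ then follows every $(-2)$-token. Since $\tau$ belongs to $R_0\cdots R_{m-5}$, this gives $I(1,-2)\ge n_{m-3}$.

All tokens of $Y$ follow $\tau$, so none of them precedes a $(-2)$-token. Hence every pair counted by $I(-2,1)$ lies in $R_0\cdots R_{m-5}$. By (7), $I(-2,1)<n_{m-3}$. This contradicts balance, because $-2-1\equiv2\pmod5$.

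*Step 2: the energy is large.*

Let $\alpha$ count the inversions between old $(-1)$-tokens and $X$. Let $\beta$ count the inversions between $X$ and $Y$. Put $t=\alpha+\beta$.

By Step 1, a token of $Y$ that precedes an old token with letter other than $-1$ also precedes at least $n-L^2\ge2L$ tokens of $X$. Thus
$$\text{there are at most }\beta/(2L)\text{ such tokens of }Y. \tag{9}$$

Since the level is $m$, some token of $Y$ precedes some old token. If that old token has letter $-1$, every token of $X$ is inverted with one of these two, so $t\ge n$. Otherwise $\beta\ge n-L^2$. In both cases $t\ge n/2$.

The positive terms of $E(w)$ sum to at least $\alpha+\beta$. The negative terms come from three kinds of inversions:

* those between two old tokens, of which there are at most $L^2$;
* those between an old $1$-token and $X$, of which there are at most $L^3$ by Step 1;
* those between an old $2$-token and $Y$, of which there are at most $\beta/2$ by (9).

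Consequently $E(w)\ge t/2-2L^3$.

*Step 3: counting.*

By (8) and (9), every old token is preceded by at most $t$ tokens of $Y$. Its position in $w$ is therefore at most $L+n+t\le4t$.

The word $w$ is determined by the positions of the old tokens and by the relative order of $X$ and $Y$. This relative order is encoded by a partition of $\beta\le t$. The number of partitions of size at most $t$ is $e^{O(\sqrt t)}$. Hence
$$\varepsilon_m(u)\le\sum_{t\ge n/2}(4t)^L\,e^{O(\sqrt t)}\,q^{t/2-2L^3}.$$
By (7), $L\le(2t)^{1/4}$. So the summand is at most $q^{t/2-O(t^{3/4})}$, uniformly in $m$. Thus $\varepsilon_m(u)\le q^{n_{m-1}/5}$ for large $m$. Each of the remaining $\varepsilon_m(u)$ is a finite sum. ∎

### Passing to the limit

Every $g\in G$ has the form $u^{-1}v$ with $u,v$ words over $A$. This is clear modulo $G'$. Moreover, the identity
$$u^{-1}v\,[a,b]=(bau)^{-1}(abv)$$
shows that the set of such elements is stable under multiplication by $G'$.

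By (6) and Lemmas 9 and 10,
$$h_J(u^{-1}v)\le h_J(u^{-1})\le h_J(e)\sum_m\varepsilon_m(u).$$
A subsequence of $h_J/h_J(e)$ therefore converges pointwise to a finite function $h$ with $h(e)=1$. For fixed $g$, the term $\psi(\omega_J^{-1}g)$ in (6) vanishes for large $J$. So $h$ is harmonic. Its path measure $P_e$ is the limit, on cylinders, of the laws of the balanced rearrangements of $\omega_J$ with weights $q^E$.

### The paths of $h$ have no frequencies

Let $B_j$ be the event that some prefix, of length between $n_j$ and $N_{j+1}$, contains at most $N_{j-1}$ letters outside $\{j,j+1\}$ modulo $5$. This event depends on finitely many coordinates.

For $J>j$, every rearrangement of $\omega_J$ of level at most $j+1$ satisfies $B_j$: take the prefix ending with the last token of $R_j$. By Lemmas 9 and 10,
$$P_e(B_j)\ge1-\sum_{m\ge j+2}\varepsilon_m(\varnothing)\longrightarrow1.$$
Thus, almost surely, $B_j$ holds for infinitely many $j$ in every residue class modulo $5$.

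Since $N_{j-1}/n_j\to0$, limiting letter frequencies $(p_s)$ would satisfy $p_s+p_{s+1}=1$ for all five values of $s$. Summing these equations gives $2=5$. So the vector of frequencies diverges $P_e$-almost surely.

### An extremal function with the same property

Choose weights $\pi(g)>0$ with $\sum_g\pi(g)h(g)=1$. The harmonic functions $f$ with $\sum_g\pi(g)f(g)\le1$ form a compact convex metrizable set. Its nonzero extreme points are extremal harmonic functions.

By Choquet's theorem, $h$ is a mixture of these extreme points, and $P_e$ is the corresponding mixture of their path measures. Hence there is an extremal $f$, with $f(e)>0$, whose paths from $e$ almost never have frequencies.

### The paths of induced functions have frequencies

Suppose $F=\lim_nT^n(\chi1_H)$ is finite, where $H=\langle S\rangle$. Fix $g\in G$. Define a measure $\nu_n$ by choosing $w\in A^n$ with weight $\mu(w)(\chi1_H)(gw)$, and then appending independent letters with law $\mu\chi$ on $S$.

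For every word $v$ of length at least $n$,
$$\nu_n[v]\le\mu(v)(\chi1_H)(gv)\le\mu(v)F(gv).$$
So $\nu_n$ is dominated by the path measure of $F$ from $g$. Its total mass $T^n(\chi1_H)(g)$ tends to $F(g)$. By the strong law of large numbers, frequencies exist almost everywhere under every path measure of $F$. The same then holds for multiples and left translates of $F$.

Therefore $f$ is not induced. ∎
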